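\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{frontmatter}

\title{Failure of the sharp interface equation and rotating waves in a cell motility model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a phase field model of a crawling cell, in which a mass conserving Allen--Cahn equation is coupled to an equation for the orientation of actin filaments. Formal asymptotics predict that, as the interface width $\ve$ tends to zero, the membrane moves by the equation $V=\kappa+\Phi(V)-\lambda(t)$. This equation is well posed for subcritical coupling. For supercritical coupling it can have several roots $V$, and the problem has been to select the right one. We prove that for every supercritical coupling there are sharp interface limits which follow none of the roots. Moreover, one initial interface gives rise to a continuum of different smooth limits. The cause is a ripple of height $O(\ve)$ and wavelength $O(\sqrt\ve)$ which runs along the membrane. It is invisible in the limit, but it changes the mean protrusion force. Ripple profiles exist if and only if the coupling is supercritical. For strong coupling we also construct exact rotating waves for all small $\ve$, and we show that an annulus, or any finite family of discs with arbitrary radii, can remain at rest in the limit. The proofs combine bifurcation analysis, a Lyapunov--Schmidt reduction, and approximate solutions whose error is exponentially small in $1/\ve$.
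\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{The phase field system and its sharp interface equation}

Let $\Omega\subset\R^2$ be a smooth bounded domain. The subject of this paper is the system
\begin{align}
\partial_t\rho_\ve&=\Delta\rho_\ve-\ve^{-2}W'(\rho_\ve)-P_\ve\cdot\nabla\rho_\ve+\lambda_\ve(t),\label{eq1}\\
\partial_tP_\ve&=\ve\Delta P_\ve-\ve^{-1}P_\ve-\beta\nabla\rho_\ve,\label{eq2}
\end{align}
with $\partial_\nu\rho_\ve=0$ and $P_\ve=0$ on $\partial\Omega$. Berlyand, Potomkin and Rybalko \cite{BPR16,BPR17} obtained it from the keratocyte model of Ziebert, Swaminathan and Aranson \cite{ZSA12}. Here $W(\rho)=\frac14\rho^2(1-\rho)^2$, the constant $\beta>0$ measures the strength of the coupling, and
\[
\lambda_\ve(t)=\frac1{|\Omega|}\int_\Omega\bigl(\ve^{-2}W'(\rho_\ve)+P_\ve\cdot\nabla\rho_\ve\bigr)\,dx
\]
keeps $\int_\Omega\rho_\ve\,dx$ constant.

The cell occupies the region $D(t)$ where $\rho_\ve\approx1$. Across its boundary $\Gamma(t)$ one expects $\rho_\ve\approx\theta(\operatorname{dist}(x,\Gamma(t))/\ve)$, where the signed distance is positive in $D(t)$ and
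\[
\theta(z)=\frac12\Bigl(1+\tanh\frac z{2\sqrt2}\Bigr),\qquad \theta''=W'(\theta).
\]
The formal expansion of \cite{BPR17} leads to the evolution equation
\begin{equation}\label{law}
V=\kappa+\Phi(V)-\frac1{|\Gamma(t)|}\int_{\Gamma(t)}\bigl(\kappa+\Phi(V)\bigr)\,ds
\end{equation}
for the inward normal velocity $V$, where $\kappa$ is the curvature. The function $\Phi$ is defined through the bounded solution $\psi$ of $\psi''+V\psi'-\psi=\beta\theta'$ by
\[
\Phi(V)=\frac1{c_0}\int_\R\psi\,(\theta')^2dz,\qquad c_0=\int_\R(\theta')^2dz .
\]
We write $g(V)=V-\Phi(V)$. Equation \eqref{law} then says that $V$ has zero mean and that $g(V)-\kappa$ is constant on $\Gamma(t)$.

The function $\Phi$ is proportional to $\beta$, and the critical coupling $\beta_{cr}$ is defined by $\sup|\Phi'|=1$. In the \emph{subcritical} regime $\beta<\beta_{cr}$ the function $g$ is increasing. In the \emph{supercritical} regime $\beta>\beta_{cr}$ it is not monotone.

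\begin{remark}
This is the normalization of \cite{BPR16,BPR17}, with the factor $1/c_0$ absorbed in $\Phi$. The function $\Phi$ in \cite{MBRZ16} differs from it by a constant factor. The failure of \eqref{law} proved below cannot be repaired by changing that factor; see Remark~\ref{rem:nolaw}.
\end{remark}

\subsection{Biological background: rotating cells}

The field $P_\ve$ is the mean orientation of actin filaments. It is created at the membrane, pushes the membrane outward, and decays in a time of order $\ve$. A membrane which moves quickly leaves part of this field behind and is pushed less. This is the origin of the term $\Phi(V)$.

Keratocytes do not always crawl steadily. Some stay almost in place while protrusions travel along their edge \cite{Lou15}. Lateral waves of this kind were studied numerically and asymptotically in a richer phase field model \cite{RWZA18} and in a stick-slip model \cite{Sen20}. Mizuhara and Zhang \cite{MZ19} saw rotating cells in simulations of a regularization of \eqref{law} with an asymmetric potential. Bolle and Mizuhara \cite{BM20} found them in simulations of \eqref{eq1}--\eqref{eq2} with a symmetric potential, and asked for a rigorous analysis. In both studies the rotating cells approach resting circles as $\ve$ decreases, which suggests that rotation has no effect on the limit. We shall see that it can change the law of motion.

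\subsection{Overview of results and techniques}

For $\beta=0$, convergence to volume preserving curvature flow was proved by Chen, Hilhorst and Logak \cite{CHL10}. For $\beta>0$, the limit is justified in \cite{BPR16,BPR17} for a one-dimensional model problem, as long as the velocity stays in a set of stable velocities. Mizuhara, Berlyand, Rybalko and Zhang \cite{MBRZ16} proved that in the subcritical regime \eqref{law} is solvable for a short time and has no traveling waves other than resting circles. They left the supercritical regime open. Uniqueness in the subcritical regime was proved in \cite{MZ19}. The same paper shows that, for our potential, \eqref{law} has no nontrivial traveling wave for any $\beta$. In these works the supercritical difficulty is one of selection: $g$ has several inverse branches, and the phase field system is expected to choose among them, with hysteresis.

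The main result of this paper is that in two dimensions the system need not choose any branch. For every $\beta>\beta_{cr}$ and in every domain, there are solutions which converge to a smooth motion violating \eqref{law} (Theorem~\ref{thm1}). For large $\beta$ there are exact rotating waves for all small $\ve$, and they can hold an annulus at rest forever (Theorem~\ref{thm2}). Any finite family of discs can be held at rest on a time interval independent of $\ve$ (Theorem~\ref{thm3}). The mechanism behind these results is absent for $\beta\le\beta_{cr}$ (Theorem~\ref{thm4}). To our knowledge these are the first rigorous rotating waves for \eqref{eq1}--\eqref{eq2}, and the first counterexamples to \eqref{law}.

The formal expansion assumes that $P_\ve$ is in equilibrium with the local velocity. Consider instead a displacement of the membrane with height $\ve$, wavelength $\sqrt\ve$ and time period $\ve$. It disappears in the limit, but its curvature and its normal velocity are of order one, and it is too fast for $P_\ve$ to equilibrate. The profile of such a \emph{ripple} solves a nonlocal equation on the circle. This equation describes periodic waves of the intermediate system of \cite{MZ19} on the scale $\sqrt\ve$. We solve it in two regimes: near a turning point of $g$, by the bifurcation argument of Crandall and Rabinowitz \cite{CR71}, and for large $\beta$, by perturbing a periodic solution of $y''+y^2=\text{const}$.

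The main difficulty is to keep a ripple alive for a time of order one, that is, for about $1/\ve$ periods. We have no stability information, and perturbations may grow like $e^{Ct/\ve}$. An expansion to any finite order is therefore useless. We construct approximate solutions with error $e^{-c/\ve}$, using analyticity in time. The idea of reaching exponential accuracy in this way is due to Neishtadt \cite{Nei87}; see also \cite{Mac04}. We implement it by a single contraction argument with a truncated time derivative. The passage to exact solutions follows the scheme of de Mottoni and Schatzman \cite{dMS95}, also used in \cite{CHL10}, but needs only a crude spectral bound. Our ansatz for the bulk phases comes from \cite{BPR17}. The splitting into inner and outer problems in Section~\ref{sec:rot} follows del Pino, Kowalczyk and Wei \cite{dPKW07}.

\section{Failure of the evolution equation \eqref{law} in the supercritical regime}\label{sec:fail}

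This section is devoted to the following result.

\begin{theorem}\label{thm1}
Let $\beta>\beta_{cr}$ and $\delta_0>0$. There exist two discs $B(x_1,R_1^0)$, $B(x_2,R_2^0)$ with disjoint closures contained in $\Omega$, an open interval $J$ and a time $T>0$ with the following property. For each $v\in J$ there are real analytic functions $R_1(t),R_2(t)$ on $[0,T]$ with
\[
R_j(0)=R_j^0,\qquad \dot R_1(0)=-v,\qquad R_1^2+R_2^2\equiv\mathrm{const},
\]
and, for all small $\ve$, solutions of \eqref{eq1}--\eqref{eq2} on $[0,T]$ such that the sets $D(t)=B(x_1,R_1(t))\cup B(x_2,R_2(t))$ and $\Gamma(t)=\partial D(t)$ satisfy:
\begin{itemize}
\item[(i)] $|\rho_\ve(x,0)-\theta(\operatorname{dist}(x,\Gamma(0))/\ve)|\le\delta_0$ and $|P_\ve(x,0)|\le C$ in $\Omega$;
\item[(ii)] $\|\rho_\ve(\cdot,t)-\mathbf 1_{D(t)}\|_{L^1(\Omega)}\le C\sqrt\ve$ for $0\le t\le T$;
\item[(iii)] $g(-\dot R_1)-1/R_1\ne g(-\dot R_2)-1/R_2$ for $0\le t\le T$.
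\end{itemize}
In particular, the sharp interface limit $\Gamma(t)$ violates \eqref{law} at every time.
\end{theorem}

\begin{remark}\label{rem:nolaw}
All these limits start from the same interface, and their initial velocities fill an interval. Hence they cannot all obey a law which allows only countably many velocities for a given interface.
\end{remark}

\begin{remark}
The initial data carry no excess energy. It is clear from the construction that $\int_\Omega(\frac\ve2|\nabla\rho_\ve|^2+\frac1\ve W(\rho_\ve))\,dx\to c_0|\Gamma(0)|$ at $t=0$.
\end{remark}

\noindent Proof of Theorem~\ref{thm1}: There are five steps. Step 1 rewrites the system near a rippled circle and introduces the ripple equation. Step 2 solves that equation. Step 3 solves the layer equations for $\ve>0$, treating slow time derivatives as a given forcing. Step 4 restores these derivatives up to an exponentially small error, and Step 5 removes the error. Constants $C,c>0$ never depend on $\ve$. A map between complex Banach spaces is called \emph{real} if it commutes with complex conjugation. We often use Cauchy's estimate: a holomorphic map bounded by $B$ on a ball of radius $r$ is Lipschitz with constant $CB/r$ on the ball of radius $r/2$.

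\medskip
\noindent{\bf Step 1.} {\em Layer coordinates and the ripple equation.}

Let $(r,\vartheta)$ be polar coordinates about the center of a circle of radius $R(t)$, and put $\bar V=-\dot R$. Let $N$ be a positive integer, $\alpha=\ve N^2$, $\omega(t)>0$, and let $h(\phi,t)$ be $2\pi$-periodic in $\phi$. We use the coordinates
\begin{equation}\label{coord}
\phi=N\vartheta+\frac1\ve\int_0^t\omega\,dt,\qquad z=\frac{R-r}\ve-h(\phi,t).
\end{equation}
Write $h'=\partial_\phi h$, $V=\bar V+\omega h'$, $k=1/r$, and
\[
\mathcal D=\partial_\phi-h'\partial_z,\qquad \mathcal T=\omega\partial_\phi-V\partial_z,\qquad
\Delta_\ve=\partial_z^2-\ve k\partial_z+\ve\alpha k^2\mathcal D^2 .
\]
Then $\partial_\vartheta$ becomes $N\mathcal D$, $\ve^2\Delta$ becomes $\Delta_\ve$, and $\ve\partial_t$ becomes $\mathcal T+\ve\partial_t-\ve h_t\partial_z$. We seek solutions with $\lambda_\ve=\Lambda(t)/\ve$ and
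\begin{equation}\label{ansatz}
\rho=\theta+\ve(m+u),\qquad m=(1-\theta)m_-+\theta m_+,\qquad P=-p\,e_r+q\,e_\vartheta .
\end{equation}
Here $\theta=\theta(z)$, the functions $u,p,q$ decay as $z\to\pm\infty$, and $m_\pm=2c_0\mu(t)\pm\ell(t)$. Put
\[
b_-=\ve^{-1}W'(\ve m_-),\qquad b_+=\ve^{-1}W'(1+\ve m_+).
\]
The constant states $(\ve m_-,0)$ and $(1+\ve m_+,0)$ solve the system if
\begin{equation}\label{bulk}
\ve^2\dot m_\pm+b_\pm=\Lambda .
\end{equation}
Assuming \eqref{bulk}, equations \eqref{eq1}--\eqref{eq2} multiplied by $\ve$ take the form
\begin{equation}\label{layer}
(\mathcal E_1,\mathcal E_2,\mathcal E_3)=\ve h_t\,(\rho_z,p_z,q_z)-\ve\,(\ve u_t,p_t,q_t),
\end{equation}
where
\begin{align*}
\mathcal E_1&=\mathcal T\rho-\ve^{-1}\bigl(\Delta_\ve\rho-W'(\rho)\bigr)+p\rho_z+\sqrt{\ve\alpha}\,kq\,\mathcal D\rho-(1-\theta)b_--\theta b_+,\\
\mathcal E_2&=\mathcal Tp-\Delta_\ve p+(1+\ve^2k^2)p-2\ve\sqrt{\ve\alpha}\,k^2\mathcal Dq+\beta\rho_z,\\
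\mathcal E_3&=\mathcal Tq-\Delta_\ve q+(1+\ve^2k^2)q+2\ve\sqrt{\ve\alpha}\,k^2\mathcal Dp+\beta\sqrt{\ve\alpha}\,k\,\mathcal D\rho .
\end{align*}

We next fix function spaces. The mean over $\phi$ is denoted by $\av{\cdot}$, and $\Pi f=f-\av f$. Let $\A^j$ be the Banach algebra of functions $f=\sum f_ne^{in\phi}$ with norm $\sum(1+|n|)^j|f_n|$. For a space $E$ of functions of $z$, let $\ell^1(E)$ have the norm $\sum\|f_n\|_E$. Let $E^j$ be the Sobolev space $H^j(\R)$ with weight $\cosh(2\eta z)\,dz$, where $0<\eta\le\frac14$. Define $Y=\ell^1(E^0)$ and
\[
\|u\|_{X_\ve}=\|u\|_{\ell^1(E^2)}+\ve\|u_{\phi\phi}\|_Y,\qquad
\|p\|_{\tilde X_\ve}=\|p\|_{X_\ve}+\|p_\phi\|_Y .
\]
By interpolation, $u$, $u_z$ and $\sqrt\ve\,u_\phi$ are bounded by $C\|u\|_{X_\ve}$ in $\ell^1(E^1)\subset\ell^1(L^\infty)$. Multiplication by elements of $\ell^1(L^\infty)$ is bounded on $Y$. Set
\[
\mathcal P=\omega\partial_\phi-V\partial_z-\partial_z^2+1,\qquad L=-\partial_z^2+W''(\theta),\qquad
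\Pi^\perp f=f-\frac{\theta'}{c_0}\int_\R f\theta'dz .
\]
We call a real triple $(h,\bar V,\omega)\in\A^2\times\R^2$ \emph{admissible} if $\omega>0$ and $\omega\|h'\|_{\A^0}<\frac12$.

\begin{lemma}\label{lem:lin}
Let $(h_*,\bar V_*,\omega_*)$ be admissible, $a_*>0$ and $\eta|\bar V_*|\le\frac14$. Let $(h,\bar V,\omega,b)$ belong to a small complex neighborhood of $(h_*,\bar V_*,\omega_*,a_*)$ in $\A^1\times\mathbb C^2\times\ell^1(L^\infty)$. Then the operators
\[
\mathcal P-\ve b\,\partial_\phi^2:\tilde X_\ve\to Y,\qquad
\Pi^\perp(L-\ve b\,\partial_\phi^2):\Pi^\perp X_\ve\to\Pi^\perp Y
\]
have inverses bounded uniformly for $0\le\ve\le1$.
\end{lemma}

\begin{proof}
By a Neumann series it suffices to consider the center of the neighborhood. Omit first the term $-\omega_*h_*'\partial_z$ of $\mathcal P$. In the weighted space, the first operator then acts through the symbols
\[
\sigma=1+\tilde\xi^2+\ve a_*n^2+i(n\omega_*-\bar V_*\tilde\xi),\qquad\tilde\xi=\xi\pm i\eta .
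\]
We have $\operatorname{Re}\sigma\ge\frac12+\xi^2+\ve a_*n^2$. Hence $|n|\le C|\sigma|$ and $|\tilde\xi|\le\sqrt2|\sigma|$. Thus the inverse is bounded, and its composition with $\omega_*h_*'\partial_z$ has norm less than $1/\sqrt2$. Another Neumann series restores the omitted term.

The operator $L$ has the positive ground state $\theta'$ with eigenvalue $0$, and its essential spectrum is $[\frac12,\infty)$. So for $f\perp\theta'$ the equation $(L+\ve a_*n^2)u=f$ has a unique solution $u\perp\theta'$, and $\|u\|_{L^2}\le C\|f\|_{L^2}$. Rewrite the equation as
\[
(-\partial_z^2+\tfrac12+\ve a_*n^2)u=f+(\tfrac12-W''(\theta))u .
\]
Since $\frac12-W''(\theta)=O(e^{-|z|/\sqrt2})$, the right side is bounded by $C\|f\|_{E^0}$ in $E^0$. The symbol of the left side now gives the weighted estimate.
\end{proof}

Define $p_0=-\beta\mathcal P^{-1}\theta'$ and $\mathcal N(h,\bar V,\omega)=c_0^{-1}\int_\R p_0(\theta')^2dz$. By Lemma~\ref{lem:lin}, $\mathcal N$ is a real holomorphic map from $\A^1\times\mathbb C^2$ to $\A^0$ near every admissible triple. Step 3 will show that the solvability condition for \eqref{layer} is, to leading order, the \emph{ripple equation}
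\begin{equation}\label{ripple}
\mathcal G(h,\bar V,\omega,a,F):=\bar V+\omega h'-ah''-\mathcal N(h,\bar V,\omega)-F=0,
\end{equation}
with $a=\alpha/R^2$ and $F=1/R-\mu$. For $h=0$ it reads $g(\bar V)=F$, which is \eqref{law}. A \emph{ripple} is a real solution of \eqref{ripple} with $a,\omega>0$ and nonconstant $h$.

Taking the Fourier transform in $z$ and integrating the resulting ODE in $\phi$, we get
\begin{equation}\label{Nformula}
\mathcal N(\phi)=-\beta\int_0^\infty K\bigl(\bar Vs+h(\phi)-h(\phi-\omega s),\,s\bigr)\,ds ,
\end{equation}
where, with $\gamma=1+\xi^2$,
\[
K(y,s)=\int_\R M(\xi)e^{i\xi y-\gamma s}d\xi,\qquad
M(\xi)=\frac{1+2\xi^2}{2\pi}\Bigl(\frac{\sqrt2\pi\xi}{\sinh\sqrt2\pi\xi}\Bigr)^2 .
\]
Here $2\pi M$ is the product of the Fourier transforms of $\theta'$ and $(\theta')^2/c_0$. Thus $e^sK(\cdot,s)$ is the convolution of these two functions with the heat kernel. All three factors are even and strictly decreasing on $(0,\infty)$, and convolution preserves this property. Hence
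\begin{equation}\label{unimodal}
K(-y,s)=K(y,s),\qquad K_y(y,s)<0\quad\text{for }y>0 .
\end{equation}
All $y$-derivatives of $K$ are $O(e^{-s})$. The function $\Phi(V)=-\beta\int_0^\infty K(Vs,s)\,ds$ is even, real analytic and increasing on $(0,\infty)$.

\medskip
\noindent{\bf Step 2.} {\em Ripples near a turning point of $g$.}

Only the first circle will carry a ripple. Let $H=\{h\in\A^2:\av h=\av{h\sin\phi}=0\}$ and $\mathbf x=(h,\omega,V_1,V_2,\mu,\ell)$ with $h\in H$. The limit problem for two circles is $\mathcal H(\mathbf x;R_1,R_2,\alpha)=0$, where
\[
\mathcal H=\Bigl(\mathcal G\bigl(h,V_1,\omega,\tfrac\alpha{R_1^2},\tfrac1{R_1}-\mu\bigr),\ \ g(V_2)-\tfrac1{R_2}+\mu,\ \ \ell,\ \ R_1V_1+R_2V_2\Bigr).
\]

\begin{lemma}\label{lem:hopf}
Let $\beta>\beta_{cr}$. There are real zeros $(\mathbf x_*;R_1^0,R_2^0,\alpha_*)$ of $\mathcal H$, with $\alpha_*>0$ and with $R_1^0,R_2^0>0$ and $\|h\|_{\A^2}$ arbitrarily small, at which $(h,V_1,\omega)$ is admissible and $D_{\mathbf x}\mathcal H$ is invertible. Moreover, the implicit function $\mathbf x(R_1,R_2,\alpha)$ satisfies at these points
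\begin{equation}\label{anomaly}
g(V_1)\ne1/R_1-\mu,\qquad \partial V_1/\partial\alpha\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar V>0$ and $G(s)=-\beta K_y(\bar Vs,s)$. Then $G>0$ by \eqref{unimodal}, and $\int_0^\infty sG\,ds=\Phi'(\bar V)$. By \eqref{Nformula}, $D_h\mathcal G$ at $h=0$ multiplies $e^{in\phi}$ by
\[
\zeta_n=an^2-\int_0^\infty G(s)(1-\cos n\omega s)\,ds+i\Bigl(n\omega-\int_0^\infty G(s)\sin n\omega s\,ds\Bigr).
\]
So $\zeta_1=0$ if and only if $a=\int_0^\infty G(1-\cos\omega s)\,ds$ and
\begin{equation}\label{disp}
1=\int_0^\infty G(s)\frac{\sin\omega s}\omega\,ds=\Phi'(\bar V)-\frac{\omega^2}6\int_0^\infty s^3G\,ds+O(\omega^4).
\end{equation}
Let $V_f=\inf\{V>0:\Phi'(V)>1\}$. Then $V_f>0$ and $\Phi'(V_f)=1$. By analyticity, $\Phi'>1$ immediately to the right of $V_f$, and $\Phi''/(\Phi'-1)\to+\infty$ as $V\downarrow V_f$. For $\bar V$ slightly larger than $V_f$, equation \eqref{disp} has a small simple root $\omega_0(\bar V)>0$, with $\omega_0^2$ comparable to $\Phi'(\bar V)-1$. The corresponding value $a_0(\bar V)$ is positive and tends to $0$ as $\bar V\downarrow V_f$.

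At $(\omega_0,a_0)$ we have $\partial_a\zeta_1=1$ and $\operatorname{Im}\partial_\omega\zeta_1\ne0$. For $|n|\ge2$ we have $\operatorname{Re}\zeta_n>0$, because $1-\cos nx<n^2(1-\cos x)$ for almost all $x$. Write $h=A(\cos\phi+\tilde h)$, where $\tilde h$ contains only modes $|n|\ge2$. The equations $A^{-1}\Pi\mathcal G=0$, $\av{\mathcal G}=0$ extend analytically to $A=0$. Their derivative in $(\tilde h,\omega,a,F)$ is invertible there. We obtain a smooth surface of ripples parametrized by $(\bar V,A)$, with $A>0$ small. Its tangent plane is the kernel of the full derivative of $\mathcal G$ on $H\times\R^4$.

Averaging \eqref{ripple} and expanding \eqref{Nformula}, we find $F=g(\bar V)+F_2A^2+O(A^3)$ with
\[
F_2=\frac\beta2\int_0^\infty K_{yy}(\bar Vs,s)(1-\cos\omega_0s)\,ds=-\frac{\omega_0^2}4\bigl(\Phi''(\bar V)+O(\omega_0^2)\bigr).
\]
Thus $F_2<0$ for $\bar V$ near $V_f$. Since $a_0$ is not constant near $V_f$, we can fix $\bar V=V_1$ with $F_2\ne0$ and $a_0'\ne0$. Then we fix $A>0$ so small that the triple is admissible and
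\[
F\ne g(V_1),\qquad F_A\ne0,\qquad a_{\bar V}\ne0,\qquad F-g(-V_1)>0 .
\]
The last inequality is possible because $g(V_1)-g(-V_1)=2V_1$.

For $\varrho<1$ close to $1$ define
\[
V_2=-\varrho V_1,\qquad R_1^0=\frac{1-\varrho}{F-g(V_2)},\qquad R_2^0=\frac{R_1^0}\varrho,\qquad
\mu=\frac1{R_1^0}-F,
\]
and $\ell=0$, $\alpha_*=a(R_1^0)^2$. This is a zero of $\mathcal H$, and the radii tend to $0$ as $\varrho\to1$.

The operator $D_{\mathbf x}\mathcal H$ is Fredholm of index zero. Indeed, $h\mapsto-ah''$ has index $-2$ from $H$ to $\A^0$, the other terms are compact, and there are five scalar unknowns and three scalar equations. An element of the kernel is determined by a tangent vector $(\dot V,\dot A)$ to the surface of ripples such that
\[
a_{\bar V}\dot V+a_A\dot A=0,\qquad \bigl(F_{\bar V}+\varrho g'(-\varrho V_1)\bigr)\dot V+F_A\dot A=0 .
\]
If $a_A=0$, the determinant of this system is $a_{\bar V}F_A\ne0$. Otherwise it is a nonconstant analytic function of $\varrho$. In both cases it is nonzero for all $\varrho<1$ close to $1$.

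The first relation in \eqref{anomaly} is $F\ne g(V_1)$. Suppose that $\partial V_1/\partial\alpha=0$. Then the $\alpha$-derivatives of $V_2$, $\mu$, $F$, $A$ and $a$ vanish in turn. This contradicts $a=\alpha/R_1^2$.
\end{proof}

\noindent{\bf Step 3.} {\em Solution of the layer equations with a given forcing.}

We want to consider $\mathcal E=(\mathcal E_1,\mathcal E_2,\mathcal E_3)$ for all $z\in\R$. For a small $d>0$ we therefore redefine
\[
k=\bigl(R-\ve h-\max\{-d,\min\{\ve z,d\}\}\bigr)^{-1}.
\]
This agrees with $1/r$ for $|\ve z|\le d$. The operator $\mathcal E$ acts on $U=(u,p,q)$ and depends on the parameters $\mathbf y=(h,\bar V,\omega,R,\alpha,\mu,\ell)\in\A^2\times\mathbb C^6$.

\begin{lemma}\label{lem:red}
Let $\mathbf y_*$ be real, with $(h_*,\bar V_*,\omega_*)$ admissible, $R_*\ne0$ and $\alpha_*>0$. Let $\eta$ be as in Lemma~\ref{lem:lin} and let $d$ be small. For all small $\ve$, all $\mathbf y$ in a fixed complex neighborhood of $\mathbf y_*$, and all $f\in Y^3$ with $\|f\|<1$, there are $U\in\Pi^\perp X_\ve\times\tilde X_\ve^2$ and $\mathfrak c\in\A^0$ such that
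\[
\mathcal E=f-(\mathfrak c\,\theta',0,0).
\]
The map $(\mathbf y,f)\mapsto(U,\mathfrak c)$ is real, holomorphic and bounded uniformly in $\ve$, and
\begin{equation}\label{defect}
\bigl\|\mathfrak c-\mathcal G(h,\bar V,\omega,\alpha/R^2,1/R-\mu)\bigr\|_{\A^0}\le C(\sqrt\ve+\|f\|).
\end{equation}
If $h=0$ and $f$ is independent of $\phi$, then so are $U$ and $\mathfrak c$.
\end{lemma}

\begin{proof}
We have $\mathcal D^2\theta=-h''\theta'+(h')^2\theta''$ and
\[
\mathcal D^2u=u_{\phi\phi}-2h'u_{\phi z}-h''u_z+(h')^2u_{zz}.
\]
Also, the expression
\[
\ve^{-1}\bigl(W'(\rho)-W'(\theta)\bigr)-(1-\theta)b_--\theta b_+-W''(\theta)u-\bigl(W''(\theta)-\tfrac12\bigr)m
\]
is $\ve$ times a polynomial in $\ve,\theta,u,m_\pm$. This polynomial vanishes when $u=0$ and $\theta\in\{0,1\}$, so it is bounded in $Y$ when $u$ is bounded in $X_\ve$. Consequently
\begin{align*}
\mathcal E_1&=(L-\ve\alpha k^2\partial_\phi^2)u+(p+k+\alpha k^2h''-V)\theta'-\bigl(\alpha k^2(h')^2+2\ell\bigr)\theta''\\
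&\qquad+\bigl(W''(\theta)-\tfrac12\bigr)m+O(\sqrt\ve),\\
\mathcal E_2&=(\mathcal P-\ve\alpha k^2\partial_\phi^2)p+\beta\theta'+O(\sqrt\ve),\\
\mathcal E_3&=(\mathcal P-\ve\alpha k^2\partial_\phi^2)q+O(\sqrt\ve).
\end{align*}
The remainders are holomorphic in $(\mathbf y,U)$. They are $O(\sqrt\ve)$ in $Y$ on every fixed ball of $U$, and so are their Lipschitz constants.

If $d$, $\ve$ and the neighborhood are small, then $\alpha k^2$ is close to $\alpha_*/R_*^2$ in $\ell^1(L^\infty)$, and Lemma~\ref{lem:lin} applies. Without the remainders, the equations $\Pi^\perp(\mathcal E_1-f_1)=0$, $\mathcal E_2=f_2$, $\mathcal E_3=f_3$ form a triangular linear system with uniformly bounded inverse. The contraction principle gives a solution $U$, unique in a large fixed ball and holomorphic in $(\mathbf y,f)$. We put $\mathfrak c=c_0^{-1}\int(f_1-\mathcal E_1)\theta'dz$. Reality and the last assertion follow from uniqueness.

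It remains to prove \eqref{defect}. Difference quotients in $\phi$ give $\mathcal P\partial_\phi p_0=\omega h''\partial_zp_0$, so $\partial_\phi^2p_0$ is bounded in $Y$. Since
\[
(\mathcal P-\ve\alpha k^2\partial_\phi^2)(p-p_0)=\ve\alpha k^2\partial_\phi^2p_0+f_2+O(\sqrt\ve),
\]
we get $\|p-p_0\|_Y\le C(\sqrt\ve+\|f\|)$. Now integrate $\mathcal E_1$ against $\theta'$. We may replace $k$ by $1/R$ at a cost $O(\ve)$, because $|z|\theta'$ is bounded and decays exponentially. After this the terms with $u$ vanish, since $L\theta'=0$ and $u\perp\theta'$. Finally, $\int\theta''\theta'dz=0$ and
\[
\int_\R\bigl(W''(\theta)-\tfrac12\bigr)m\,\theta'dz=-\frac{m_++m_-}4=-c_0\mu .
\]
This proves \eqref{defect}.
\end{proof}

We now describe how layers are glued in $\Omega$. Take finitely many circles whose $3d$-neighborhoods are disjoint, lie in $\Omega$ and do not contain their own centers. On each circle take real functions \eqref{ansatz} given by Lemma~\ref{lem:red}, with common values of $m_\pm$. The curves $\{z=0\}$ bound a region lying on the side $z>0$. Let $\rho^b=1+\ve m_+$ in this region and $\rho^b=\ve m_-$ outside it. Choose a smooth function $0\le\chi\le1$ supported in $(-d,d)$, with $\chi=1$ on $[-d/2,d/2]$. Summing over the circles, put
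\begin{equation}\label{glue}
\rho^a=\rho^b+\sum\chi(\ve z)(\rho-\rho^b),\qquad P^a=\sum\chi(\ve z)P .
\end{equation}
These functions belong to $H^2(\Omega)$ and satisfy the boundary conditions. We have $\rho^a=\theta(z)+O(\ve)$ near the circles, and
\begin{equation}\label{supbounds}
|\rho^a|+|P^a|+\ve|\nabla\rho^a|\le C .
\end{equation}
Because of the weight in $E^j$, the $H^2$ norms of $\rho-\rho^b$ and $P$ on $\{d/2\le|\ve z|\le d\}$ are at most
\begin{equation}\label{tail}
\ve^{-C}e^{-\eta d/(2\ve)} .
\end{equation}
The same bound holds for the $L^2$ norms of their time derivatives, provided that $\dot{\mathbf y}$ and $\dot U$ are bounded. Thus the cutoff produces an $L^2$ error of size \eqref{tail} in the equations.

\medskip
\noindent{\bf Step 4.} {\em Slow evolution with an exponentially small error.}

Fix a zero of $\mathcal H$ from Lemma~\ref{lem:hopf} with $\|h\|_{\A^2}<\delta_0$, and with radii so small that two such discs fit in $\Omega$ with disjoint closures. Write $R=(R_1,R_2)$ and $R^0=(R_1^0,R_2^0)$. Apply Lemma~\ref{lem:red} to the first circle with a forcing $f^1$. Apply it to the second circle with $h=0$ and a forcing $f^2$ independent of $\phi$. Denote the results by $(U^j,\mathfrak c^j)$, and consider the system
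\begin{equation}\label{static}
\mathfrak c^1=0,\qquad\mathfrak c^2=0,\qquad b_+-b_-=f^3,\qquad R_1V_1+R_2V_2=f^4 .
\end{equation}
Let $f=(f^1,\dots,f^4)$. Since $b_+-b_-=\ell+O(\ve)$, estimate \eqref{defect} shows that \eqref{static} has the form $\mathcal H=O(\sqrt\ve+\|f\|)$ with a holomorphic right side. Recall that $D_{\mathbf x}\mathcal H$ is invertible. By the contraction principle there is $r_0>0$ such that, for small $\ve$ and for $|R-R^0|,|\alpha-\alpha_*|,\|f\|<r_0$, system \eqref{static} has a real holomorphic solution satisfying
\begin{equation}\label{xclose}
\|\mathbf x-\mathbf x(R,\alpha)\|\le C(\sqrt\ve+\|f\|).
\end{equation}
We take $r_0$ so small that \eqref{anomaly} holds for $\mathbf x(R,\alpha)$, that $\|h\|_{\A^2}<\delta_0$, and that the gluing \eqref{glue} is possible, throughout this range.

Let $h_1=h$ and $h_2=0$. The mass of the glued function is $\int_\Omega\rho^adx=\pi(R_1^2+R_2^2)+\ve\mathcal M$, where
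\begin{align*}
\mathcal M={}&m_-|\Omega|+\pi\sum_j\bigl(2\ell\av{(R_j-\ve h_j)^2}+\ve\av{h_j^2}\bigr)\\
&+2\pi\sum_j\int_\R\chi(\ve z)\av{(\rho-\rho^b)(R_j-\ve h_j-\ve z)}\,dz .
\end{align*}
This formula defines a uniformly bounded holomorphic function. So for fixed $\alpha$ the vector $S=(\mathbf x,U^1,U^2,\mathcal M)$ is a uniformly bounded real holomorphic function of $(R,f)$.

Put $\Lambda=\ve^2\dot m_-+b_-$. Then \eqref{layer}, \eqref{bulk} and conservation of mass hold if
\begin{equation}\label{slow}
\dot R_j=-V_j,\qquad f=\mathcal B(S,\ve\dot S).
\end{equation}
Here the first two components of $\mathcal B$ are the right sides of \eqref{layer} for the two circles. The last two are $-2\ve^2\dot\ell$ and $\ve\dot{\mathcal M}/(2\pi)$. The map $\mathcal B$ is holomorphic, linear in its second argument, and bounded on bounded sets uniformly in $\ve$. We solve \eqref{slow} after replacing $d/dt$ in its second equation by a bounded operator.

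\begin{lemma}\label{lem:fejer}
Let $S(t)=\sum S_jt^j$ be a holomorphic function on $|t|<\tau$ with values in a Banach space and with $\|S\|\le B$. Define $D_nS=\sum_j\min\{j,n\}S_jt^{j-1}$. Then $\|D_nS\|\le2nB/\tau$ for $|t|<\tau$. For $|t|\le\tau/2$,
\[
\|D_nS\|\le4B/\tau,\qquad\|\dot S-D_nS\|\le4\cdot2^{-n}B/\tau .
\]
\end{lemma}

\begin{proof}
We have $tD_nS=n\bigl(S-\sum_{j<n}(1-j/n)S_jt^j\bigr)$. The sum is a Fej\'er mean of $S$, so it is bounded by $B$. The first estimate follows by the maximum principle. The other two follow from $\|S_j\|\le B\tau^{-j}$.
\end{proof}

Fix a real $\bar\alpha$ with $|\bar\alpha-\alpha_*|<r_0/2$. Take $N=\lfloor\sqrt{\bar\alpha/\ve}\rfloor$, so that $\alpha=\ve N^2=\bar\alpha+O(\sqrt\ve)$. Consider the holomorphic functions $(R(t),f(t))$ on $|t|<\tau$ which stay within $r_0/2$ of $(R^0,0)$. On this complete metric space define the map
\[
(R,f)\mapsto\Bigl(R^0-\int_0^t(V_1,V_2)\,dt,\ \ \mathcal B(S,\ve D_nS)\Bigr).
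\]
By Lemma~\ref{lem:fejer} and Cauchy's estimate, both the distance of its values from $(R^0,0)$ and its Lipschitz constant are at most $C(\tau+\ve n/\tau)$. Choose $\tau$ small, and then $n=\lfloor c'\tau/\ve\rfloor$ with $c'$ small, where $\tau$ and $c'$ do not depend on $\ve$ or $\bar\alpha$. The map is then a contraction. Its fixed point is real for real $t$, by uniqueness.

On $[0,\tau/2]$ this fixed point satisfies \eqref{slow} up to the error
\[
\mathcal B\bigl(S,\ve(\dot S-D_nS)\bigr)=O(2^{-n})=O(e^{-c/\ve}),
\]
and $\dot S$ is bounded. Together with \eqref{tail}, this shows that the glued functions have the following property with $T_0=\tau/2$.
\begin{itemize}
\item[(A)] On $[0,T_0]$ the pair $(\rho^a,P^a)$ satisfies \eqref{eq1}--\eqref{eq2}, with $\Lambda(t)/\ve$ in place of $\lambda_\ve$, up to a residual of $L^2(\Omega)$ norm at most $e^{-c/\ve}$. Moreover, $|\frac d{dt}\int_\Omega\rho^adx|\le e^{-c/\ve}$.
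\end{itemize}
Lemma~\ref{lem:fejer} also gives $f=O(\ve)$ on $[0,\tau/2]$. By \eqref{xclose} and Gr\"onwall's inequality, the radii differ by $O(\sqrt\ve)$ from the solution of
\begin{equation}\label{limitODE}
\dot R_j=-V_j(R,\bar\alpha),\qquad R(0)=R^0 .
\end{equation}

\noindent{\bf Step 5.} {\em Passing to exact solutions.}

\begin{lemma}\label{lem:exact}
Let $(\rho^a,P^a)$ be given by \eqref{glue} and satisfy {\rm(A)}. There is $T>0$ such that, for small $\ve$, the solution of \eqref{eq1}--\eqref{eq2} with the same initial data exists on $[0,T]$ and satisfies $|\rho_\ve-\rho^a|+|P_\ve-P^a|\le C\ve^2$ there.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{spec}
\int_\Omega\bigl((1-\ve)|\nabla v|^2+\ve^{-2}W''(\rho^a)v^2\bigr)dx\ge-\frac C\ve\int_\Omega v^2dx\qquad\text{for }v\in H^1(\Omega).
\end{equation}
The function $s=\theta''/\theta'$ is bounded and satisfies $s'+s^2=W''(\theta)$. Let $\mathbf b=\ve^{-1}\sum\chi(\ve z)s(z)e_r$. Expanding $\int|\nabla v+\mathbf bv|^2\ge0$ gives $\int|\nabla v|^2\ge\int(\operatorname{div}\mathbf b-|\mathbf b|^2)v^2$. Since $\chi^2\le\chi$,
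\[
\operatorname{div}\mathbf b-|\mathbf b|^2\ge-\ve^{-2}\sum\chi(\ve z)W''(\theta)-C/\ve .
\]
Now $W''(\rho^a)=W''(\theta)+O(\ve)$ on the supports of the cutoffs, and $W''(\rho^a)>0$ wherever $\sum\chi<1$. This proves \eqref{spec} without the factor $1-\ve$. Multiplying that inequality by $1-\ve$ and using $W''\ge-C$, we obtain \eqref{spec}.

Let $\Pi_\Omega$ subtract the mean over $\Omega$. By (A), the differences $v=\rho_\ve-\rho^a$ and $w=P_\ve-P^a$ must solve
\begin{align*}
v_t-\Delta v&=-\Pi_\Omega\bigl[\ve^{-2}\bigl(W'(\rho^a+v)-W'(\rho^a)\bigr)+(P^a+w)\cdot\nabla v+w\cdot\nabla\rho^a\bigr]+r_1,\\
w_t-\ve\Delta w&=-\ve^{-1}w-\beta\nabla v+r_2,
\end{align*}
with zero initial data and $\|r_j\|_{L^2}\le Ce^{-c/\ve}$. In particular, the mean of $v$ is $O(e^{-c/\ve})$. Let $\|\cdot\|_{3/2}$ be the graph norm of $(1-\Delta)^{3/4}$, with the Neumann condition for $v$ and the Dirichlet condition for $w$. It controls the $H^{3/2}$ and $L^\infty$ norms. The right sides are locally Lipschitz from this space to $L^2$. Hence a unique solution exists for as long as $\|(v,w)\|_{3/2}$ remains bounded \cite[Section 3.3]{Hen81}.

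Suppose that $\|(v,w)\|_{3/2}\le\ve^2$ on some interval $[0,t]$. Test the equations with $(v,w)$, and write $\|\cdot\|$ for the $L^2$ norm. Using \eqref{supbounds}, we obtain
\begin{align*}
\frac12\frac d{dt}\|(v,w)\|^2\le{}&-\int_\Omega\bigl(|\nabla v|^2+\ve^{-2}W''(\rho^a)v^2\bigr)dx+C\|\nabla v\|\,\|(v,w)\|\\
&+C\ve^{-1}\|(v,w)\|^2+Ce^{-c/\ve}.
\end{align*}
By Young's inequality and \eqref{spec}, the right side is at most $C_1\ve^{-1}\|(v,w)\|^2+Ce^{-c/\ve}$. Thus $\|(v,w)\|^2\le Ce^{-c/(2\ve)}$ if $t\le T:=\min\{T_0,c/(4C_1)\}$.

By interpolation, $\|(v,w)\|_{H^1}\le C\|(v,w)\|^{1/3}\|(v,w)\|_{3/2}^{2/3}$ is exponentially small as well. Duhamel's formula now gives
\[
\|(v,w)(t)\|_{3/2}\le C\ve^{-3}\Bigl(\sup_{[0,t]}\|(v,w)\|_{H^1}+e^{-c/\ve}\Bigr)<\frac{\ve^2}2 .
\]
By continuity, the bound $\|(v,w)\|_{3/2}\le\ve^2$ holds on all of $[0,T]$.
\end{proof}

Apply Lemma~\ref{lem:exact} to the functions constructed in Step 4, and let $R_j(t)$ solve \eqref{limitODE}. The last component of $\mathcal H=0$ shows that $R_1^2+R_2^2$ is constant. Assertions (i) and (ii) follow from $\rho^a=\theta(z)+O(\ve)$ and $|h|<\delta_0$. Assertion (iii) follows from the first relation in \eqref{anomaly} and from $g(V_2)=1/R_2-\mu$. By the second relation in \eqref{anomaly}, the values $V_1(R^0,\bar\alpha)$ fill an open interval $J$ as $\bar\alpha$ varies. This completes the proof of Theorem~\ref{thm1}. \qed

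\section{Existence of rotating wave solutions}\label{sec:rot}

The rippled circle of Theorem~\ref{thm1} moves with a mean velocity at which $g'<0$. One might therefore hope that \eqref{law} remains valid where $g'>0$. We now show that for large $\beta$ it fails even at $V=0$, where $g'=1$. This velocity is stable for the one-dimensional problem \cite{BPR16}.

Suppose that $\Omega$ is a disc. A \emph{rotating wave} is a solution for which $\rho_\ve$ and the polar components of $P_\ve$ depend only on $r$ and $\vartheta+\varpi t$, for some $\varpi\ne0$.

\begin{theorem}\label{thm2}
Let $\Omega$ be a disc centered at the origin.
\begin{itemize}
\item[(a)] There is an absolute constant $\beta_0$ with the following property. If $\beta\ge\beta_0$ and $\overline{B(0,R)}\subset\Omega$, then for all small $\ve$ the system \eqref{eq1}--\eqref{eq2} has a rotating wave such that, uniformly in $\Omega\times\R$,
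\[
\rho_\ve=\theta\Bigl(\frac{R_\ve-r}\ve-h_\ve\bigl(N_\ve\vartheta+\frac{\omega_\ve t}\ve\bigr)\Bigr)+O(\ve).
\]
Here $R_\ve\to R$, the numbers $\ve N_\ve^2$ and $\omega_\ve$ have positive limits, and $h_\ve$ converges in $C^2$ to a nonconstant $2\pi$-periodic function.
\item[(b)] Let $D=\{R_1<r<R_2\}$ with $R_1>0$ and $\overline D\subset\Omega$. If $\beta$ is large enough, depending on $R_1$ and $R_2$, then for all small $\ve$ there are rotating waves with $\sup_{t\in\R}\|\rho_\ve(\cdot,t)-\mathbf 1_D\|_{L^1(\Omega)}\to0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm3}
Let $\Omega$ be any smooth bounded domain. Let $D$ be a union of finitely many discs with disjoint closures contained in $\Omega$. If $\beta$ is large enough, depending on the radii, then there are $T>0$ and, for all small $\ve$, solutions of \eqref{eq1}--\eqref{eq2} on $[0,T]$ with $\sup_{0\le t\le T}\|\rho_\ve(\cdot,t)-\mathbf 1_D\|_{L^1(\Omega)}\to0$.
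\end{theorem}

\begin{remark}
An interface at rest satisfies \eqref{law} only if its curvature is constant, whatever the function $\Phi$. So the annulus in Theorem~\ref{thm2} violates \eqref{law} for all time. The discs in Theorem~\ref{thm3} violate it unless their radii are equal. In Theorem~\ref{thm2}(a) the limit is a resting circle, but the normal velocity $\omega_\ve h_\ve'$ of the rippled curve does not tend to zero.
\end{remark}

\noindent Proof of Theorems~\ref{thm2} and \ref{thm3}: Step 1 constructs ripples with $\bar V=0$. Step 2 turns them into layer solutions and proves Theorem~\ref{thm3}. Step 3 removes the gluing error when $\Omega$ is a disc.

\medskip
\noindent{\bf Step 1.} {\em Ripples with zero mean velocity.}

At $\bar V=0$ the linearization of \eqref{ripple} has the multipliers $\zeta_n=an^2+in\omega$, which do not vanish for $n\ne0$. Hence ripples cannot bifurcate from $h=0$. We perturb instead from a nonlinear oscillator.

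\begin{lemma}\label{lem:y0}
There is an even function $y_0$, with $\av{y_0}=0$ and $y_0'<0$ on $(0,\pi)$, such that $y_0''+y_0^2=c_1:=\av{y_0^2}$. Let $\mathcal L=\partial_\phi^2+2y_0$. If $w$ is periodic, $\av w=0$ and $\Pi\mathcal Lw=0$, then $w$ is a multiple of $y_0'$. If $w$ is odd and $\mathcal Lw\ne0$, then $\av{w\mathcal Lw}<0$.
\end{lemma}

\begin{proof}
Minimize $\av{(y')^2}$ under the constraints $\av y=0$ and $\av{y^3}=1$. A positive multiple $y_0$ of a minimizer solves the equation. Its least period is $2\pi$, since otherwise stretching would lower the energy. A periodic solution of this conservative equation has two critical points per period and is even about them. After a translation, $y_0$ is as stated. Thus $y_0'$ is the first Dirichlet eigenfunction of $-\mathcal L$ on $(0,\pi)$, with eigenvalue $0$. This gives the last assertion.

Now write $y=y_0$, and suppose that $\av w=0$ and that $\mathcal Lw=c_2$ is constant. We have $\mathcal L1=2y$, $\mathcal Ly=c_1+y^2$ and $\mathcal Ly^2=2(y')^2+2c_1y$. Testing the equation with $1$, $y$ and $y^2$ gives
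\[
2\av{wy}=c_2,\qquad\av{wy^2}=0,\qquad\av{w(y')^2}=0 .
\]
Since $(y')^2=\text{const}+2c_1y-\frac23y^3$, it follows that $\av{wy^3}=\frac32c_1c_2$. Next, $(w'y'-wy'')'=c_2y'$ and $\av{w'y'-wy''}=-2\av{wy''}=0$. Hence
\[
w'y'-wy''=c_2y .
\]
Multiply this by $y$ and take the mean:
\[
c_1c_2=-\av{w(y')^2}-2\av{wyy''}=-2c_1\av{wy}+2\av{wy^3}=2c_1c_2 .
\]
So $c_2=0$. Then the Wronskian of $w$ and $y'$ vanishes, and $w$ is a multiple of $y'$.
\end{proof}

Let $H_0=\{h\in\A^2:\av h=\av{hy_0'}=0\}$.

\begin{lemma}\label{lem:standing}
Let $I\subset(0,\infty)$ be a compact interval. For all large $\beta$ there is a smooth curve $a\mapsto(h,\omega,F)$ of admissible ripples with $\bar V=0$ and $h\in H_0$, along which the derivative of $\Pi\mathcal G$ in $(h,\omega)\in H_0\times\R$ is invertible. The function $\Xi(a)=g(0)-F$ takes all values in $I$ and satisfies $a\,\Xi'(a)\ge\Xi(a)>0$.
\end{lemma}

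\begin{proof}
Put $\delta=1/\omega$. For $\bar V=0$, formula \eqref{Nformula} reads
\[
\mathcal N=-\beta\int_\R M(\xi)\,e^{i\xi h}\,\mathcal R\bigl[e^{-i\xi h}\bigr]\,d\xi ,
\]
where $\mathcal R$ is the Fourier multiplier equal to $1/\gamma$ for $n=0$ and to $\delta/(in+\gamma\delta)$ for $n\ne0$. This multiplier is defined for all real $\delta$, and its $\delta$-derivatives are bounded by powers of $\gamma$. Also, $M(\xi)\le Ce^{-8|\xi|}$ and $\|e^{i\xi h}\|_{\A^0}\le e^{|\xi|\,\|h\|_{\A^0}}$. Therefore $\mathcal N$ is smooth in $(h,\delta)$ for $\|h\|_{\A^0}<1$ and $\delta\in\R$. It is even in $h$. For $h=Ay$ with $y\in H_0$ we may thus write
\[
\mathcal N=\Phi(0)+\beta A^2\mathcal Q(y,\delta,A),
\]
where $\mathcal Q$ is smooth and independent of $\beta$. Let $\partial^{-1}$ denote the antiderivative with zero mean, and put
\[
\sigma_j=\frac12\int_\R M\xi^2\gamma^{j-1}d\xi>0,\qquad B_j(y)=\partial^{-j}\Pi y^2-2y\,\partial^{-j}y .
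\]
Expanding $\mathcal R$ in powers of $\delta$, we find
\begin{equation}\label{Qexp}
\begin{aligned}
\mathcal Q(y,\delta,0)&=\frac12\int_\R M\xi^2\bigl(\gamma^{-1}y^2-2y\,\mathcal Ry+\mathcal Ry^2\bigr)d\xi\\
&=\sigma_0\bigl(y^2+\av{y^2}\bigr)+\delta\sigma_1B_1-\delta^2\sigma_2B_2+\delta^3\sigma_3B_3+O(\delta^4).
\end{aligned}
\end{equation}
Choose $A=a/(\sigma_0\beta)$. Then $\Pi\mathcal G=0$ is equivalent to
\begin{equation}\label{yeq}
y''-\nu y'+\sigma_0^{-1}\Pi\mathcal Q(y,\delta,A)=0
\end{equation}
together with $a\delta\nu=1$.

We first regard $\nu$ in \eqref{yeq} as a free unknown. For $\delta=A=0$ there is the solution $(y_0,0)$. The derivative in $(y,\nu)$ at this point is $(w,\dot\nu)\mapsto\Pi\mathcal Lw-\dot\nu y_0'$. It is Fredholm of index zero from $H_0\times\R$ to $\Pi\A^0$. It is injective: testing with $y_0'$ gives $\dot\nu=0$, and then $w=0$ by Lemma~\ref{lem:y0}. So \eqref{yeq} has a smooth solution $(y,\nu)(\delta,A)$ for small $\delta$ and $A$.

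Since we need $a>0$, the sign of $\nu$ is decisive. Let $A=0$. Integration by parts gives
\[
\av{y'B_j(y)}=\bigl(1+(-1)^j\bigr)\av{y^2\,\partial^{1-j}y}.
\]
Testing \eqref{yeq} with $y'$ and using \eqref{Qexp}, we obtain
\begin{equation}\label{melnikov}
\sigma_0\nu\av{(y')^2}=-2\sigma_2\delta^2\av{y^2\,\partial^{-1}y}+O(\delta^4).
\end{equation}
In particular $\nu=O(\delta^2)$. Hence $y=y_0+\delta y_1+O(\delta^2)$ with $\Pi\mathcal Ly_1=-(\sigma_1/\sigma_0)B_1(y_0)$. The function
\[
B_1(y_0)=-y_0'-2y_0\,\partial^{-1}y_0
\]
is odd. It is not identically zero, because it is positive at the zero of $y_0$ in $(0,\pi)$. By Lemma~\ref{lem:y0}, $y_1$ is odd and $\av{y_1\mathcal Ly_1}<0$. By parity $\av{y_0^2\,\partial^{-1}y_0}=0$, so
\[
\av{y^2\,\partial^{-1}y}=-\delta\av{y_1B_1(y_0)}+O(\delta^2)=\delta\frac{\sigma_0}{\sigma_1}\av{y_1\mathcal Ly_1}+O(\delta^2).
\]
Substituting this in \eqref{melnikov} yields
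\[
\nu(\delta,0)=\nu_3\delta^3+O(\delta^4),\qquad\nu_3=-\frac{2\sigma_2\av{y_1\mathcal Ly_1}}{\sigma_1\av{(y_0')^2}}>0 .
\]

It remains to solve $a\delta\nu=1$. Put $\varsigma=\beta^{-1/8}$, $a=\hat a\varsigma^{-4}$ and $\delta=\hat\delta\varsigma$, with $\hat a$ in a compact subinterval of $(0,\infty)$. Then $A=\hat a\varsigma^4/\sigma_0$, and the equation becomes
\[
\hat a\,\hat\delta\,\varsigma^{-3}\nu\bigl(\hat\delta\varsigma,\hat a\varsigma^4/\sigma_0\bigr)=1 .
\]
The left side extends smoothly to $\varsigma=0$, where it equals $\nu_3\hat a\hat\delta^4$. For small $\varsigma$ there is therefore a simple root $\hat\delta>0$, smooth in $(\hat a,\varsigma)$. Its simplicity, together with the invertibility of the derivative of \eqref{yeq}, gives the invertibility claimed in the lemma. The ripples are admissible because $\omega\|h'\|_{\A^0}=O(\varsigma^3)$. Finally, $F=-\av{\mathcal N}$, so
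\[
\Xi=\beta A^2\av{\mathcal Q}=\hat a^2\sigma_0^{-2}\av{\mathcal Q}\longrightarrow2c_1\hat a^2/\sigma_0\qquad\text{as }\varsigma\to0,
\]
in $C^1$ with respect to $\hat a$. Taking the interval of $\hat a$ large enough, we obtain the assertions about $\Xi$.
\end{proof}

\noindent{\bf Step 2.} {\em Layers on resting circles.}

In this step $\bar V=0$, the number $\mu$ is fixed, and all functions of $(z,\phi)$ are independent of $t$. We determine $\ell=O(\ve)$ from $b_+=b_-$ and put $\Lambda=b_-$. Then \eqref{bulk} holds exactly.

We also allow $R<0$ in \eqref{coord}. The point with coordinates $(r,\vartheta)$ is still $r(\cos\vartheta,\sin\vartheta)$, now with $r<0$, and all formulas of Section~\ref{sec:fail} remain valid. The side $z>0$ is then the exterior of the circle of radius $|R|$.

Consider a circle for which $g(0)+\mu-1/R\in I$. Choose $a$ with $\Xi(a)$ equal to this number, and put $\alpha=aR^2$. Keeping $\alpha$ and $\mu$ fixed, we regard
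\begin{equation}\label{restingeq}
\mathcal G(h,0,\omega,\alpha/R^2,1/R-\mu)=0
\end{equation}
as an equation for $(h,\omega,R)$. By Lemma~\ref{lem:standing} it reduces to $g(0)-\Xi(\alpha/R^2)-1/R+\mu=0$. Its derivative in $(h,\omega,R)$ is therefore invertible if and only if
\begin{equation}\label{transv}
1+2Ra\,\Xi'(a)\ne0 .
\end{equation}
This always holds for $R>0$. Take $N=\lfloor\sqrt{\alpha/\ve}\rfloor$. As in Step 4 of Section~\ref{sec:fail}, Lemma~\ref{lem:red} and the contraction principle then solve $\mathcal E=f$ for all small $\ve$ and $f$. The solution depends holomorphically on $f$, and $(h,\omega,R)$ lies within $C(\sqrt\ve+\|f\|)$ of the solution of \eqref{restingeq}.

To prove Theorem~\ref{thm3}, let $R_j$ be the radii of the discs. Put $\mu=1-g(0)+\max_j(1/R_j)$. The numbers $g(0)+\mu-1/R_j$ lie in a compact interval $I\subset[1,\infty)$ which does not depend on $\beta$. For large $\beta$ we solve $\mathcal E=0$ on each circle, each with its own $N$ and $\omega$, and glue the layers by \eqref{glue}. Each layer rotates rigidly, so the mass is constant. By \eqref{tail}, property (A) holds. Lemma~\ref{lem:exact} completes the proof of Theorem~\ref{thm3}.

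For Theorem~\ref{thm2}(a) take $\mu=1-g(0)+1/R$ and $I=[1,2]$. The threshold for $\beta$ is then an absolute constant.

For Theorem~\ref{thm2}(b) take $\mu=1/R_2-g(0)$. On the inner circle $R=-R_1$, so $\Xi=1/R_1+1/R_2$. Condition \eqref{transv} holds because $2R_1a\,\Xi'\ge2R_1\Xi>2$. On the outer circle we use the same $N$ and $\omega$ as on the inner one. There the unknowns in \eqref{restingeq} are $R$ and a function $h$ with zero mean. The pair $h=0$, $R=R_2$ is a solution for every $\omega$. The derivative in $(h,R)$ is invertible at this solution, since $\zeta_n\ne0$ for $n\ne0$ and $\partial_R\mathcal G=R_2^{-2}$. So in both cases of Theorem~\ref{thm2} we can solve $\mathcal E=f$ on all the circles for small forcings, and all layers rotate with the same angular velocity $\varpi=\omega/(\ve N)$.

\medskip
\noindent{\bf Step 3.} {\em Exact rotating waves.}

We seek a rotating wave $(\rho^a+v,P^a+w)$ with $\lambda_\ve=\Lambda/\ve$. The glued pair is built from layers with forcing $(f,0,0)$, where $f$ is supported in $|\ve z|\le d/8$. If there are two circles, $f$ denotes the pair of forcings. The function $v$ and the polar components of $w$ are $2\pi/N$-periodic in $\vartheta$, and $\mathbf w=(v,w)$ satisfies the boundary conditions.

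Multiply \eqref{eq1} by $\ve^2$ and \eqref{eq2} by $\ve$, and replace $\partial_t$ by $\varpi\partial_\vartheta$, acting on polar components. The glued pair leaves the residual $(\ve f,0)+\mathbf e$, where the cutoff error $\mathbf e$ is bounded in $L^2$ by \eqref{tail}. The equations become
\[
\mathcal A\mathbf w+(\mathcal Z+\ve f,0)+\mathbf e=0,
\]
where
\begin{align*}
\mathcal A\mathbf w&=\bigl(\ve^2\varpi\partial_\vartheta v-\ve^2\Delta v+\tfrac12v,\ \ \ve\varpi\partial_\vartheta w-\ve^2\Delta w+w+\ve\beta\nabla v\bigr),\\
\mathcal Z&=W'(\rho^a+v)-W'(\rho^a)-\tfrac12v+\ve^2\bigl(P^a\cdot\nabla v+w\cdot\nabla\rho^a+w\cdot\nabla v\bigr).
\end{align*}
The operator $\partial_\vartheta$ is skew-adjoint and commutes with $\Delta$, and $\mathcal A$ is triangular. Hence $\mathcal A^{-1}$ is bounded, uniformly in $\ve$ and $\varpi$, from $L^2$ to the norm $\|\mathbf w\|_*=\|\mathbf w\|_{L^2}+\ve^2\|\Delta\mathbf w\|_{L^2}$.

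Let $\chi_1=\sum\chi(8\ve z)$. It suffices to find a fixed point of the map
\begin{equation}\label{schauder}
(f,\mathbf w)\mapsto\Bigl(-\ve^{-1}\chi_1\mathcal Z,\ \ -\mathcal A^{-1}\bigl[\mathbf e+((1-\chi_1)\mathcal Z,0)\bigr]\Bigr),
\end{equation}
whose first component is expressed in the coordinates $(z,\phi)$. We consider real pairs, with the support, symmetry and boundary conditions above, such that
\[
\|f\|_{H^1}\le e^{-\eta d/(4\ve)},\qquad\|\mathbf w\|_*\le e^{-\eta d/(3\ve)} .
\]
Here the $H^1$ norm is taken in $(z,\phi)$, without weight. These pairs form a compact convex subset $\mathcal K$ of $Y\times W^{1,4}(\Omega)$. On $\mathcal K$ we have $\|f\|_Y\le Ce^{-\eta d/(8\ve)}$, so the layers of Step 2 are defined.

The $H^2$ norms of $\rho^a$ and $P^a$ are at most $\ve^{-C}$, and in two dimensions $H^2\cdot H^1\subset H^1$. Therefore $\|\mathcal Z\|_{H^1}\le\ve^{-C}\|\mathbf w\|_*$. On the support of $1-\chi_1$ we have $W''(\rho^a)=\frac12+O(\ve)$. Together with \eqref{supbounds}, this gives
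\[
\|(1-\chi_1)\mathcal Z\|_{L^2}\le C\ve\|\mathbf w\|_*+\ve^{-C}\|\mathbf w\|_*^2 .
\]
These two estimates and \eqref{tail} show that \eqref{schauder} maps $\mathcal K$ into itself for small $\ve$.

For fixed $\ve$, the quantities $\varpi$, $(\rho^a,P^a)\in H^2$, $\mathbf e\in L^2$ and $\mathcal Z\in L^2$ depend continuously on $(f,\mathbf w)\in\mathcal K$. So \eqref{schauder} is continuous with values in $L^2$. Since its values lie in the compact set $\mathcal K$, it is continuous as a map of $\mathcal K$. Schauder's theorem gives a fixed point.

The resulting rotating wave has constant mass. Integrating its first equation over $\Omega$ shows that $\Lambda/\ve$ equals the multiplier $\lambda_\ve$. It is therefore an exact solution of \eqref{eq1}--\eqref{eq2}. Since $f$ and $\mathbf w$ are exponentially small, the asymptotic statements of Theorem~\ref{thm2} follow from Step 2. \qed

\section{Non-existence of ripples in the subcritical regime}\label{sec:non}

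The last result shows that $\beta_{cr}$ is the exact threshold for the mechanism used above. No smallness is assumed, and we take \eqref{Nformula} as the definition of $\mathcal N$.

\begin{theorem}\label{thm4}
Equation \eqref{ripple} has a real solution with $a,\omega>0$ and with nonconstant periodic $h\in C^2$ if and only if $\beta>\beta_{cr}$.
\end{theorem}

\begin{proof}
Existence for $\beta>\beta_{cr}$ was shown in the proof of Lemma~\ref{lem:hopf}. Let $\beta\le\beta_{cr}$, and suppose that $h$ is a nonconstant solution. Then $V=\bar V+\omega h'$ has a range $[V_-,V_+]$ with $V_-<V_+$. It satisfies
\[
V-\frac a\omega V'=F+\mathcal N .
\]
Let $v_0$ and $v_1$ be points of $[V_-,V_+]$ with the smallest and the largest absolute value. The first argument of $K$ in \eqref{Nformula} is $\int_0^sV(\phi-\omega s')\,ds'$, so its absolute value lies between $|v_0|s$ and $|v_1|s$. By \eqref{unimodal},
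\[
\Phi(v_0)\le\mathcal N\le\Phi(v_1).
\]
Evaluate the equation at a maximum and at a minimum of $V$, and subtract. This gives $V_+-V_-\le\Phi(v_1)-\Phi(v_0)$. On the other hand, $|\Phi'|\le1$, and by analyticity equality holds only at isolated points. Hence $\Phi(v_1)-\Phi(v_0)<|v_1-v_0|\le V_+-V_-$, a contradiction.
\end{proof}

\begin{remark}
Several questions remain open. We do not prove that the ripples are stable, or that they develop from initial data which contain none. Our rotating waves have about $\ve^{-1/2}$ protrusions, whereas those computed in \cite{BM20} have one. The interfaces which violate \eqref{law} have at least two components, because a single circle cannot change its radius under the volume constraint. Finally, Theorem~\ref{thm4} concerns the ripple equation and is not a convergence theorem for $\beta\le\beta_{cr}$.
\end{remark}

\end{document}
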